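\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\head{head}
\DeclareMathOperator\tail{tail}
\DeclareMathOperator\In{In}
\DeclareMathOperator\Out{Out}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}
\title{Unavoidable subposets and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
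We prove that every poset of bounded height and large dimension contains a large standard example, a large ladder, the incidence poset of a graph of large minimum degree or its dual, or the shift poset of an oriented graph of large chromatic number.
No assumption is made on the cover graph, no family can be removed from the list, and the bound is polynomial in the degree and the chromatic number.
The known theorems for cover graphs with bounded expansion and for nowhere dense cover graphs both follow.
We also determine which finite sets of forbidden subposets bound the dimension of ladder-free posets of bounded height.
The answer is an analogue of the Gy\'arf\'as--Sumner conjecture, with one kind of clique and three kinds of trees.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Poset dimension and unavoidable subposets}
The \emph{dimension} $\dim(P)$ of a poset $P$ is the smallest number of linear extensions of $P$ with intersection $P$.
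We say that $P$ \emph{contains} $Q$ if $Q$ is isomorphic to an induced subposet of $P$, in which case $\dim(Q)\leq\dim(P)$.
What must a poset of large dimension contain?

The first guess is a large \emph{standard example} $S_k$.
This poset has points $a_1,\dots,a_k$, $b_1,\dots,b_k$, with $a_i<b_j$ exactly when $i\neq j$, and it has dimension $k$ for $k\geq2$.
The guess is wrong.
The \emph{incidence poset} $I_G$ of a graph $G$ is the set $V(G)\cup E(G)$, with each edge placed above its two ends.
Incidence posets do not contain $S_4$, and Dushnik and Miller~\cite{DM} showed that they have unbounded dimension.
Further examples come from interval orders~\cite{BRT} and from graphs of large girth and large chromatic number~\cite{FT}.

We answer the question for posets of bounded height.
Two more families are needed.
The \emph{ladder} $L_k$ has points $a_1,\dots,a_k,b_1,\dots,b_k$, with $a_i<b_j$ exactly when $i\leq j$.
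(Its cover graph is known as a half graph.)
An \emph{oriented graph} is a simple graph in which each edge has been given one direction.
The \emph{shift poset} $\Sh(D)$ of an oriented graph $D$ has two points $a_e,b_e$ for each arc $e$, and
\[
a_e<b_f \quad\Longleftrightarrow\quad e=f \ \text{ or }\ \head(e)=\tail(f).
\]
All these posets have height at most $2$, with no comparabilities other than those listed.

\begin{theorem}\label{thm:main}
For every integer $k\geq2$ there is a constant $c(k)$ such that, for every integer $d\geq2$, every poset of dimension greater than $d^{c(k)}$ contains one of the following:
\begin{enumerate}
\item a chain of size $k$;
\item the standard example $S_k$;
\item the ladder $L_k$;
\item the incidence poset of a graph of minimum degree at least $d$, or its dual;
\item the shift poset of an oriented graph of chromatic number at least $d$.
\end{enumerate}
\end{theorem}

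The theorem becomes false, already for height $2$, if we remove (ii), (iii), (v), or either half of (iv); see Proposition~\ref{prop:needed}.
The outcomes need not have large dimension themselves.
Ladders, for example, have dimension at most $2$.

\subsection{Background}
The known constant bounds for posets of bounded height mostly come from the cover graph.
Streib and Trotter~\cite{ST} proved such a bound for planar cover graphs, and Walczak~\cite{W} for cover graphs that exclude a topological minor.
Joret, Micek, and Wiechert~\cite{JMW}, whose paper is our starting point, extended this to every class with bounded expansion.
Joret, Micek, Ossona de Mendez, and Wiechert~\cite{JMOW} then obtained the bound $O(n^\varepsilon)$ for $n$-point posets of bounded height with cover graphs in a nowhere dense class.
For classes closed under subgraphs nothing more can be done: Witkowski~\cite{Wit} recently proved the conjecture from~\cite{JMW} that bounded expansion is necessary for a constant bound at every height.

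However, sparsity of the cover graph is not inherited by subposets, and it fails for posets as simple as one large antichain placed above another.
Theorem~\ref{thm:main} replaces it with a condition on subposets.

Earlier results on unavoidable subposets assume either that the poset comes from a restricted class or that its dimension is large compared to its size.
Large dimension forces a large standard example in posets of bounded cliquewidth~\cite{JMPW} and in posets with planar cover graphs~\cite{BHMST}.
Hodor, Micek, and Trotter~\cite{HMT} showed that an $n$-point poset without $S_k$ has dimension $O(n^\alpha)$ for some $\alpha=\alpha(k)<1$.
In graph theory, the closest analogue of Theorem~\ref{thm:main} is a theorem of K\"uhn and Osthus~\cite{KO}: large average degree forces a large complete bipartite subgraph or an induced subdivision of any given graph.
See~\cite{Dv} for a strengthening and~\cite{BBCD,GH} for polynomial bounds.

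\subsection{Forbidding finitely many subposets}
Gy\'arf\'as~\cite{Gy} and Sumner~\cite{Su} conjectured that finitely many forbidden induced subgraphs bound the chromatic number exactly when they include a clique and a forest.
We prove the corresponding statement for ladder-free posets of bounded height.

\begin{theorem}\label{thm:GS}
For every finite set $\calF$ of posets, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $k$, the posets that contain no member of $\calF$, no chain of size $k$, and no $L_k$ have bounded dimension.
\item The set $\calF$ includes a subposet of a standard example, a subposet of the incidence poset of a tree, a subposet of the dual of such an incidence poset, and a subposet of the shift poset of an oriented tree.
\end{enumerate}
\end{theorem}

The four members of $\calF$ in (b) need not be distinct.

\subsection{Applications}
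A \emph{depth-$r$ minor} of a graph $G$ is a subgraph of a graph obtained from $G$ by contracting disjoint connected subgraphs of radius at most $r$.
Let $\nabla_r(G)$ be the largest value of $|E(H)|/|V(H)|$ over these minors $H$.
Outcomes (iv) and (v) produce dense minors of small depth in the cover graph, which gives the following.

\begin{corollary}\label{cor:sparse}
Let $P$ be a poset of height $h<k$ with cover graph $G$.
If $P$ contains neither $S_k$ nor $L_k$, then $\dim(P)\leq(2\nabla_{3h}(G)+4)^{c(k)}$.
\end{corollary}

Posets of bounded height with cover graphs in a nowhere dense class contain no large standard example or ladder.
Thus this one inequality implies both the constant bound of~\cite{JMW} and the $O(n^\varepsilon)$ bound of~\cite{JMOW}.
Details are in Section~\ref{sec:app}.

For lattices the list becomes shorter.
If a lattice contains $S_k$ or $L_k$, then the successive meets $b_k,\ b_k\wedge b_{k-1},\dots$ form a chain of size $k$.
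Hence a lattice of height less than $k$ and dimension greater than $d^{c(k)}$ satisfies (iv) or (v).

The proof also yields a statement about graphs.
A class has \emph{linear neighborhood complexity} if, in each of its graphs, the neighborhoods of vertices have $O(|X|)$ distinct intersections with any non-empty vertex set $X$.
Classes with bounded expansion have this property~\cite{RSS}.
Semi-ladders are defined in Section~\ref{sec:relations}; excluding them is weaker than excluding a complete bipartite subgraph.

\begin{corollary}\label{cor:nc}
Let $\calC$ be a hereditary class of bipartite graphs with no large semi-ladders.
Then $\calC$ has linear neighborhood complexity if and only if the graphs whose $1$-subdivisions belong to $\calC$ have bounded average degree.
\end{corollary}

\subsection{Proof overview}
In~\cite{JMW}, following an idea of Reidl, S\'anchez Villaamil, and Stavropoulos~\cite{RSS}, a centered coloring of the cover graph is used to build laminar families, and these give the linear extensions.
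We also aim for a laminar family, but we have no coloring to start from.

Suppose that $P$ avoids all outcomes of Theorem~\ref{thm:main}.
We first show that if $P$ has linear neighborhood complexity, then there is a single laminar family of bounded depth such that the downset of every point is a union of few of its members.
This is the main step, and it uses a closure process that runs on all size scales at once.
Next we show that $P$ does have linear neighborhood complexity.
This is proved by an induction that applies the first step to a simpler part of $P$, and it uses the absence of (iv).
Finally, the absence of (v) lets us pass to a few subsets of $P$ on which downsets become single members of the laminar family.
Two linear extensions then suffice for each subset.

Related decompositions have been derived from neighborhood complexity by Dreier, M\"ahlmann, McCarty, Pilipczuk, and Toru\'nczyk~\cite{DMMPT}, with a loss that grows with the size of the graph.
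Dreier, Gajarsk\'y, and Pilipczuk~\cite{DGP} obtain decompositions of stable classes by assuming linear neighborhood complexity for all first-order transductions.
Our sampling argument is in the spirit of~\cite{CS,KO}, and counting pairs of sets that differ in one element is a standard device from VC theory~\cite{Ha}.

Section~\ref{sec:prelim} contains the definitions and the lower bound constructions.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and its consequences in Section~\ref{sec:app}.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Posets and graphs}
All posets and graphs are finite.
A set of ordered incomparable pairs is \emph{reversible} if some linear extension puts $y$ below $x$ for every pair $(x,y)$ in the set.
Unless $P$ is a chain, $\dim(P)$ is the least number of reversible sets covering all incomparable pairs.
An \emph{alternating cycle} is a cyclic sequence $(x_1,y_1),\dots,(x_m,y_m)$ of incomparable pairs, $m\geq2$, with $x_i\leq y_{i+1}$ for all $i$.
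A set is reversible if and only if it has no alternating cycle~\cite{Tr}.
A \emph{covering chain} is a path in the cover graph that goes upwards in $P$.

A graph is \emph{$\Delta$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $\Delta$.
Such a graph is $(\Delta+1)$-colorable and has an orientation with outdegrees at most $\Delta$.
A digraph with outdegrees at most $\Delta$ is $(2\Delta+1)$-colorable.
Colorings, distances, and girth of digraphs refer to the underlying graph.
The first half of the next lemma is a greedy argument, and the second half is due to Burr~\cite{Bu}.

\begin{lemma}\label{lem:trees}
A graph of minimum degree at least $n$ has every $n$-vertex tree as a subgraph.
An oriented graph of chromatic number at least $n^2$ has every $n$-vertex oriented tree as a subgraph.
\end{lemma}

Note that if $H$ is a subgraph of $G$, not necessarily induced, then $I_G$ contains $I_H$.
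The same holds for shift posets.

\subsection{Relations}\label{sec:relations}
A \emph{relation} $(A,B)$ is a bipartite graph with an ordered pair of sides.
We write $N(v)$ for the neighborhood of $v$.
Exchanging the sides gives the \emph{transpose}, and passing to subsets of $A$ and $B$ gives a \emph{restriction}.
The \emph{order relation} of a poset $P$ has two copies of $P$ as its sides, with $a\in N(b)$ when $a\leq b$.

A \emph{semi-ladder of order $n$}~\cite{FPST} is a sequence $(a_1,b_1),\dots,(a_n,b_n)$ in $A\times B$ such that
\[
a_i\notin N(b_i)\ \text{ for all } i,\qquad a_j\in N(b_i)\ \text{ for all } i<j.
\]
The $a_i$ are then distinct, and so are the $b_i$.
The \emph{index} of a relation is the largest order of a semi-ladder in it.
Reading the sequence backwards shows that the transpose has the same index.

For $X\subseteq A$ and $Y\subseteq B$, let
\[
\cl_Y(X)=\bigcap\{N(y)\mid y\in Y,\ X\subseteq N(y)\},
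\]
where the empty intersection is $A$.
We write $\cl$ for $\cl_B$.
A set is \emph{closed} if it is an intersection of sets $N(b)$ with $b\in B$.
The following fact is well known; see e.g.~\cite{Gu}.

\begin{lemma}\label{lem:closed}
In a relation of index at most $h$, every chain of closed sets has at most $h+1$ members.
Moreover, every closed set $F$ equals $\cl(Z)$ for some $Z\subseteq F$ with $|Z|\leq h$.
\end{lemma}
\begin{proof}
Given closed sets $F_0\supsetneq\dots\supsetneq F_n$, choose $a_i\in F_{i-1}-F_i$, and choose $b_i$ with $F_i\subseteq N(b_i)$ and $a_i\notin N(b_i)$.
This is a semi-ladder, so $n\leq h$.
For the second statement, start with $Z=\emptyset$ and repeatedly add an element of $F-\cl(Z)$.
Each addition enlarges $\cl(Z)$.
\end{proof}

A graph $H$ is \emph{represented} in $(A,B)$ if there are $a_v\in A$ for $v\in V(H)$ and $b_e\in B$ for $e\in E(H)$ such that $a_v\in N(b_e)$ exactly when $v\in e$.
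An oriented graph $D$ is \emph{shift-represented} if there are $a_e\in A$ and $b_e\in B$ for its arcs $e$ such that $a_e\in N(b_f)$ exactly when $e=f$ or $\head(e)=\tail(f)$.
A relation is
\begin{itemize}
\item \emph{$d$-sparse} if every graph represented in it or in its transpose is $d$-degenerate;
\item \emph{$d$-tame} if it is $d$-sparse and every shift-represented oriented graph is $d$-colorable;
\item \emph{$\lambda$-linear} if every $X\subseteq A$ has at most $\lambda(|X|+1)$ distinct \emph{traces} $N(b)\cap X$, and the same holds in the transpose.
\end{itemize}
These properties, and upper bounds on the index, are inherited by restrictions.
The next lemma translates them into statements about subposets.

\begin{lemma}\label{lem:transfer}
Let $R$ be the order relation of a poset $P$, and let $k\geq2$.
\begin{enumerate}
\item If $P$ contains no chain of size $k$, no $S_k$, and no $L_k$, then the index of $R$ is bounded by a function of $k$.
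\item If a graph $H$ of minimum degree at least $2$ is represented in $R$, then $P$ contains $I_H$. If it is represented in the transpose, then $P$ contains the dual of $I_H$.
\item If $D$ is shift-represented in $R$, then $P$ contains $\Sh(D^\circ)$, where $D^\circ$ is the subgraph induced by the vertices having both an entering and a leaving arc in $D$. Moreover, $\chi(D^\circ)\geq\chi(D)-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The \emph{height} of a point is the largest size of a chain with that point on top, so fewer than $k$ heights occur.
By Ramsey's theorem, a long enough semi-ladder has a subsequence of order $k+1$ in which all $a_i$ have the same height, all $b_i$ have the same height, and $a_i\leq b_j$ holds either for all $i<j$ or for none.
The $a_i$ form an antichain, and so do the $b_i$.
Since $a_2,a_3\leq b_1$, the $b_i$ have larger height than the $a_i$.
We obtain $S_k$ in the first case and $L_k$ in the second.

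(ii) If $u\neq v$, then some edge $e$ contains $v$ but not $u$, so $a_u\not\leq a_v$.
If $e\neq f$, then some vertex lies in $e$ but not in $f$, so $b_e\not\leq b_f$.
Finally, $b_e\leq a_v$ would give $a_u\leq a_v$ for an end $u\neq v$ of $e$.
So the chosen points are distinct and induce $I_H$.
The transposed case is dual.

(iii) Let $f$ be an arc of $D^\circ$, and suppose that $a_e\leq a_f$ for another arc $e$ of $D$.
Then $a_e\leq b_f$, so $\head(e)=\tail(f)$.
Let $g$ be an arc leaving $\head(f)$.
Then $a_e\leq b_g$, so either $g=e$ or $\head(e)=\head(f)$.
In the first case $e$ and $f$ are opposite arcs, and in the second $f$ is a loop.
Both are impossible, so $a_e\not\leq a_f$.
By symmetry, $b_f\not\leq b_e$.

Now let $e,f$ be arcs of $D^\circ$, and let $g$ enter $\tail(e)$.
If $b_e\leq a_f$, then $a_e\leq a_f$ and $a_g\leq a_f$.
This contradicts the previous paragraph, as one of $e,g$ differs from $f$.
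Hence $P$ contains $\Sh(D^\circ)$.
The vertices outside $D^\circ$ are covered by two independent sets, the sources and the sinks.
\end{proof}

\subsection{Posets of large dimension}
We now give the constructions showing that Theorems~\ref{thm:main} and~\ref{thm:GS} need all their families.

\begin{proposition}\label{prop:girth}
For all $g,t\geq2$ there is an oriented graph $D$ of girth greater than $g$ such that both $I_D$ and $\Sh(D)$ have dimension greater than $t$.
\end{proposition}
\begin{proof}
Let $\varepsilon>0$ be small in terms of $t$, and let $n$ be large.
We use Erd\H{o}s's deletion method~\cite{Er}.
On $n$ vertices, make each ordered pair an arc independently with probability $(\ln n)/n$.
By the Chernoff and Markov inequalities, the following hold with high probability: all degrees are $O(\log n)$; there are at most $n$ cycles of length at most $g$, counting pairs of opposite arcs; and there are more than $n$ arcs from $X$ to $Y$ for all disjoint sets $X,Y$ of size at least $\varepsilon n/3$.
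Delete an arc from each short cycle.
The result is an oriented graph $D$ of girth greater than $g$ such that
\begin{equation}\label{eq:expand}
\text{there is an arc from $X$ to $Y$ whenever } |X|,|Y|\geq\varepsilon n.
\end{equation}

Suppose that $I_D$ is the intersection of $t$ linear extensions.
By repeated use of the Erd\H{o}s--Szekeres theorem, every set of $m=m(t)$ vertices has a triple $(x,y,z)$ with $y$ between $x$ and $z$ in all $t$ extensions.
By double counting there are at least $\delta n^3$ such triples, where $\delta=\delta(t)>0$.
So for some vertex $y$ there are sets $X,Z$, each of size at least $\delta2^{-t}n\geq\varepsilon n$, that lie on opposite sides of $y$ in every extension.
By~\eqref{eq:expand} some edge joins $X$ to $Z$.
This edge is above $y$ in every extension but is not incident with $y$, a contradiction.

Next, suppose that the incomparable pairs of $\Sh(D)$ are colored with $t$ colors so that each color class is reversible.
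For vertex-disjoint arcs $e,f$, let $\gamma(e,f)$ be the color of $(a_e,b_f)$.
If $\head(e)=\tail(e')$ and $f$ is disjoint from $e$ and $e'$, then $(a_e,b_f),(a_f,b_{e'})$ is an alternating cycle.
Thus
\begin{equation}\label{eq:gamma}
\gamma(e,f)\neq\gamma(f,e').
\end{equation}
Call two vertices \emph{far} if their distance is at least $3$.
For far vertices $v,y$ and an arc $f$ entering $y$, let
\[
C(v,f)=\{\gamma(e,f)\mid \head(e)=v\},\qquad
\Phi(v,y)=\{C(v,f)\mid \head(f)=y\}.
\]
The function $\Phi$ takes at most $M=2^{2^t}$ values.
If $e'$ is an arc from $v$ to $w$ and $y$ is far from both, then $\Phi(v,y)\neq\Phi(y,w)$.
Indeed, otherwise $C(y,e')=C(v,f)$ for some $f$ entering $y$, and then $\gamma(f,e')\in C(v,f)$, contrary to~\eqref{eq:gamma}.

Let $\In(y)$ be the set of values taken by $\Phi(v,y)$ for at least $\varepsilon n$ vertices $v$.
Define $\Out(y)$ in the same way from $\Phi(y,w)$.
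By~\eqref{eq:expand} these two sets are disjoint.
Choose a set $Y$ of at least $n/4^M$ vertices that all have the same pair $(\In,\Out)$.
As degrees are $O(\log n)$, there are at least $|Y|^2/2$ ordered far pairs $(v,y)$ in $Y$.
At most $2M\varepsilon n^2$ of them satisfy $\Phi(v,y)\notin\In(y)$ or $\Phi(v,y)\notin\Out(v)$.
For small $\varepsilon$ some pair remains.
Its value lies in $\In(y)\cap\Out(v)=\In(y)\cap\Out(y)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:needed}
Theorem~\ref{thm:main} fails for posets of height $2$ if \textup{(ii)}, \textup{(iii)}, \textup{(v)}, or either half of \textup{(iv)} is removed.
Moreover, standard examples, incidence posets, their duals, and shift posets do not contain $L_4$.
\end{proposition}
\begin{proof}
Take $k=5$ and a sufficiently large constant $d$.
For each family we give posets of height $2$ and unbounded dimension that avoid all the other outcomes.
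A \emph{fork} is a point together with two points above it, or with two points below it.
By Lemma~\ref{lem:trees}, the posets in (iv) and (v) contain two disjoint forks with no comparabilities between them.
We call this a \emph{double fork}.

Standard examples contain neither $L_3$ nor a double fork, because each point is incomparable to only one point on the other level.

For (iii), take an interval order $Q$ and form its \emph{split}, with points $a_x,b_x$ for $x\in Q$ and with $a_x<b_y$ when $x\leq y$.
These posets have unbounded dimension, since interval orders do~\cite{BRT} and splitting does not decrease dimension~\cite{Tr}.
As $Q$ is an interval order, every copy of $S_2$ in the split uses a relation $a_x<b_x$.
These relations form a matching.
So the split contains no double fork.
It contains no $S_4$ either, because the relations of $S_4$ can be partitioned into six copies of $S_2$.

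Incidence posets have unbounded dimension by Proposition~\ref{prop:girth}, and none of their points is above three others.
Such a point exists in $S_4$, in $L_3$, in the duals from (iv), and, by Lemma~\ref{lem:trees}, in the posets from (v).
Duals of incidence posets are handled symmetrically.

Shift posets also have unbounded dimension.
In a shift poset, if $a_e$ and $a_{e'}$ have two common points above them, then $\head(e)=\head(e')$.
If three arcs have the same head, then a point above two of the corresponding minimal points is above all three.
These two facts exclude $S_5$ and $L_4$.
Suppose that a shift poset contains $I_H$, where $H$ has no isolated vertices.
If $b_f$ is an edge of $H$, then either $a_f$ is one of its ends, or its ends are the only two vertices of $H$ whose arcs enter $\tail(f)$.
So $|E(H)|\leq\frac32|V(H)|$.
This excludes both halves of (iv), since reversing all arcs turns a shift poset into its dual.
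\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We prove the following statement.

\begin{theorem}\label{thm:technical}
Let $h\geq1$ and $d\geq2$.
If the order relation of a poset $P$ is $d$-tame and has index at most $h$, then $\dim(P)\leq d^{O_h(1)}$.
\end{theorem}

This implies Theorem~\ref{thm:main}.
Indeed, if $P$ avoids (i)--(v), then by Lemma~\ref{lem:transfer} its order relation is $(d+1)$-tame and has index bounded in terms of $k$.

\subsection{Hierarchies}
Let $(A,B)$ be a relation with $A\neq\emptyset$.
A \emph{hierarchy of depth $\ell$} is a sequence $\calP_1,\dots,\calP_\ell$ of partitions of $A$, each refining the previous one, such that $\calP_\ell$ consists of singletons.
The parts of $\calP_i$ are the \emph{cells} of \emph{level $i$}.
Cells of different levels are regarded as distinct even if they are equal as sets.
The \emph{ancestors} of a cell are the cells of smaller level that contain it.

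A \emph{piece} of $b\in B$ is a cell that is contained in $N(b)$ and has no ancestor contained in $N(b)$.
The pieces of $b$ partition $N(b)$.
If $N(b)$ is a union of $w$ cells, then $b$ has at most $w$ pieces.
The \emph{width} of the hierarchy is the largest number of pieces of an element of $B$.

\begin{lemma}\label{lem:hierarchy}
Let $h,\lambda\geq1$.
Every $\lambda$-linear relation of index at most $h$ has a hierarchy of depth $h+2$ and width $O(h^6\lambda^3)$.
\end{lemma}
\begin{proof}
For $Y\subseteq B$, call $\cl_Y(a)=\cl_Y(\{a\})$ the \emph{$Y$-hull} of $a\in A$.
It is a closed set, it shrinks as $Y$ grows, and it depends only on $N(a)\cap Y$.
In particular, there are at most $\lambda(|Y|+1)$ distinct $Y$-hulls.
Let
\[
Q=3(h+1)^4\lambda^2,\qquad K=3h\lambda Q,
\]
and choose $T\geq2$ with $Q^T\geq|B|+1$.
We will construct sets $\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_T=B$.
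Given such sets, let
\[
U_i(b)=\{a\in A\mid \cl_{Y_i}(a)\subseteq N(b)\}.
\]
This is the union of the $Y_i$-hulls contained in $N(b)$.
It grows with $i$, and it equals $N(b)$ when $b\in Y_i$.
We want the following for all $b\in B$ and $0<i<T$:
\begin{enumerate}[label=(H\arabic*)]
\item the elements of $N(b)-U_i(b)$ have at most $K$ distinct $Y_{i+1}$-hulls;
\item $\cl(U_{i-1}(b))\subseteq U_i(b)$.
\end{enumerate}
Start with $Y_i=\emptyset$ for all $i<T$.
As long as (H1) or (H2) fails for some $b$ and $i$, add $b$ to $Y_i,\dots,Y_T$.
We call this a \emph{repair at level $i$} of the failed condition.
Both conditions hold when $b\in Y_i$, so each repair enlarges $Y_i$ and the process ends.
Let $n_i$ be the final value of $|Y_i|+1$.

\smallskip\noindent\emph{Counting repairs of (H1).}
Partition $A$ according to the traces on the final set $Y_{i+1}$.
There are at most $\lambda n_{i+1}$ classes.
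At all times, the elements of one class have the same $Y_i$-hull and the same $Y_{i+1}$-hull.
A repair of (H1) at level $i$ strictly shrinks the $Y_i$-hull of every element of $N(b)-U_i(b)$, and hence of more than $K$ classes.
By Lemma~\ref{lem:closed} this happens at most $h$ times to each class.
So there are at most $h\lambda n_{i+1}/K=n_{i+1}/(3Q)$ such repairs.

\smallskip\noindent\emph{Counting repairs of (H2).}
Let $\calE$ be the family of all sets that are $Y_{i-1}$-hulls at some moment of the process.
Each trace on the final set $Y_{i-1}$ contributes a chain of closed sets, so $|\calE|\leq(h+1)\lambda n_{i-1}$.
Write each member of $\calE$ as the closure of at most $h$ elements, and let $Z$ be the set of all elements used.
Partition $B$ according to the traces on $Z$.
There are at most $\lambda(|Z|+1)\leq(h+1)^2\lambda^2n_{i-1}$ classes.

Fix one class.
The neighborhoods of its elements $b$ contain the same members of $\calE$.
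So at each moment they all have the same set $F=\cl(U_{i-1}(b))$.
This set only grows with time, and therefore takes at most $h+1$ values.
Consider a repair of (H2) at level $i$ for some $b$ in the class.
Before the repair, some $a\in F$ has $\cl_{Y_i}(a)\not\subseteq N(b)$, and thus $\cl_{Y_i}(F)\not\subseteq N(b)$.
Since $F\subseteq N(b)$, the repair strictly shrinks $\cl_{Y_i}(F)$.
This happens at most $h$ times for each value of $F$.
Summing over all classes, there are at most $h(h+1)^3\lambda^2n_{i-1}\leq(Q/3-1)n_{i-1}$ such repairs.

\smallskip\noindent\emph{The set $Y_1$ is small.}
For $0<i<T$, every element of the final set $Y_i-Y_{i-1}$ was added by a repair at level $i$.
Hence
\[
n_i\leq\frac Q3\,n_{i-1}+\frac1{3Q}\,n_{i+1}.
\]
The positive numbers $m_i=n_i/Q^i$ thus satisfy $m_i\leq(m_{i-1}+m_{i+1})/3$, so their maximum is attained at $i=0$ or $i=T$.
As $m_0=1$ and $m_T\leq1$, we get $n_1\leq Q$.
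In particular, there are at most $\lambda Q\leq K$ distinct $Y_1$-hulls.

\smallskip\noindent\emph{The hierarchy.}
From now on the sets $Y_i$ are the final ones.
For $a\in A$, list the distinct sets among $\cl_{Y_0}(a),\dots,\cl_{Y_T}(a)$ in decreasing order.
The list has at most $h+1$ entries; repeat its last entry to make the length exactly $h+1$.
For $j\leq h+1$, let $\calP_j$ partition $A$ according to the first $j$ entries.
Let $\calP_{h+2}$ consist of singletons.

Suppose that $E=\cl_{Y_i}(a)$.
For $y\in Y_i$ we have $a\in N(y)$ if and only if $E\subseteq N(y)$.
Therefore $\cl_{Y_j}(E)=\cl_{Y_j}(a)$ for $j\leq i$, while $\cl_{Y_j}(E)=E$ for $j\geq i$.
So the entries preceding $E$ in the list of $a$ are determined by $E$ alone.
It follows that the set $C(E)$ of elements whose list includes $E$ is a cell.
Clearly $C(E)\subseteq E$.

Fix $b\in B$.
The set $U_1(b)$ is covered by the at most $K$ cells $C(E)$ where $E\subseteq N(b)$ is a $Y_1$-hull.
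For $0<i<T$, condition (H1) shows that $U_{i+1}(b)-U_i(b)$ is covered by at most $K$ cells $C(E)$ where $E\subseteq N(b)$ is a $Y_{i+1}$-hull.
If this difference is non-empty, then (H2) gives
\[
\cl(U_{i-1}(b))\subseteq U_i(b)\subsetneq U_{i+1}(b)\subseteq\cl(U_{i+1}(b)).
\]
The increasing sequence $\cl(U_i(b))$ changes at most $h$ times, so the difference is non-empty for at most $2h$ values of $i$.
Hence $N(b)=U_T(b)$ is a union of at most $(2h+1)K$ cells.
\end{proof}

\subsection{Two lemmas on sparse relations}
The \emph{piece graph} of a hierarchy has the cells as its vertices.
Two distinct cells are adjacent if they are pieces of the same element of $B$.

\begin{lemma}\label{lem:piecegraph}
In a $d$-sparse relation, the piece graph of a hierarchy of depth $\ell$ and width at most $w$, where $w\geq1$, is $4d(4w\ell)^{2\ell}$-degenerate.
\end{lemma}
\begin{proof}
Let $W$ be a non-empty set of cells, and let $\rho=1/(4w\ell)$.
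Color all cells independently: red with probability $\rho$, blue with probability $\rho$, and white otherwise.
A cell of $W$ is \emph{selected} if it is red and all its ancestors are blue.
Fix an element $a_p$ in each cell $p$.

For each edge $pp'$ of the piece graph inside $W$, fix some $b$ that has $p$ and $p'$ as pieces.
Call the edge \emph{good} if $p$ and $p'$ are red, their ancestors are blue, and every other cell that is a piece of $b$ or an ancestor of one is white.
No piece of $b$ is an ancestor of another, so these requirements are consistent.
They hold with probability at least $\rho^{2\ell}(1-2\rho)^{w\ell}\geq\rho^{2\ell}/2$.

Suppose that $pp'$ is good, so that $p$ and $p'$ are selected.
Let $s$ be any selected cell with $a_s\in N(b)$, and let $t$ be the piece of $b$ containing $a_s$.
As $t$ is not blue, it is not an ancestor of $s$.
So $s$ is $t$ or an ancestor of $t$.
Since $s$ is red, $s\in\{p,p'\}$.

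Thus the selected cells and the good edges form a represented graph, which has at most $d|W|$ edges.
Taking expectations, $W$ spans at most $2d\rho^{-2\ell}|W|$ edges of the piece graph.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $d\geq2$.
Every $d$-sparse relation of index at most $h$ is $d^{O_h(1)}$-linear.
\end{lemma}
\begin{proof}
We use induction on $h$.
If $h=0$, the relation is complete bipartite and there is nothing to prove.
Let $h\geq1$.
The hypotheses are preserved by restriction and transposition.
So it suffices to find $\lambda=d^{O_h(1)}$ such that every relation $(A,B)$ satisfying them has at most $\lambda|A|+1$ distinct sets $N(b)$.

A \emph{tight pair} consists of two sets $F$ and $F\cup\{a\}$, with $a\notin F$, that are both of the form $N(b)$.
We will show that there are at most $\lambda|A|$ tight pairs when $A\neq\emptyset$.
Then some $a$ is the added element in at most $\lambda$ of them.
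Deleting $a$ reduces the number of distinct sets $N(b)$ by at most $\lambda$, and induction on $|A|$ finishes the proof.

Let $B'$ be the set of those $b\in B$ for which $N(b)\subsetneq N(b^+)\subsetneq A$ for some $b^+\in B$.
We claim that $(A,B')$ has index at most $h-1$.
Let $(a_1,b_1),\dots,(a_n,b_n)$ be a semi-ladder in $(A,B')$ with $n\geq1$.
Choose $x\in A-N(b_1^+)$ and $y\in N(b_1^+)-N(b_1)$.
Then
\[
(x,b_1^+),\ (y,b_1),\ (a_2,b_2),\dots,(a_n,b_n)
\]
is a semi-ladder of order $n+1$ in $(A,B)$, which proves the claim.

By the induction hypothesis and Lemma~\ref{lem:hierarchy}, the relation $(A,B')$ has a hierarchy of depth $h+2$ and width at most $w=d^{O_h(1)}$.
Let $B''$ be the set of those $b\in B$ for which $N(b)=N(b')\cup\{a\}$ for some $b'\in B'$ and $a\in A$.
Since singletons are cells, the same hierarchy has width at most $w+1$ in $(A,B'')$.
By Lemma~\ref{lem:piecegraph}, its piece graph for $(A,B'')$ is $\Delta$-degenerate with $\Delta=d^{O_h(1)}$.

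Let $b\in B''$.
By Lemma~\ref{lem:closed}, $N(b)$ is the closure of the union of at least one and at most $h$ of its pieces.
These pieces form a clique in the piece graph.
That graph has at most $(h+2)|A|$ vertices, and hence at most $(h+2)|A|(\Delta+1)^{h-1}$ non-empty cliques of size at most $h$.
This bounds the number of distinct sets $N(b)$ with $b\in B''$.

The larger set of a tight pair is either $A$ or one of these sets.
Moreover, a set $F$ is the larger set of at most $h$ tight pairs, because distinct neighborhoods $F-\{a_1\},\dots,F-\{a_n\}$ give a semi-ladder of order $n$.
So there are at most $h+h(h+2)|A|(\Delta+1)^{h-1}\leq d^{O_h(1)}|A|$ tight pairs.
\end{proof}

\subsection{Separating the pieces}
Shift posets have played no role so far.
They arise when we try to reduce the number of pieces to one.

\begin{lemma}\label{lem:separate}
Let $(A,B)$ be a $d$-tame relation, $d\geq2$, with a hierarchy of depth $\ell$ and width at most $w$, where $w\geq1$.
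Then there is a family $\calS$ of at most $(dw)^{O_\ell(1)}$ subsets of $A$ with the following property.
For every $a\in A$ and every $b\in B$ with $m\geq2$ pieces, some $S\in\calS$ contains $a$ and meets at most $\min(m-1,\ell)$ pieces of $b$.
\end{lemma}
\begin{proof}
Let $\Delta=4d(4w\ell)^{2\ell}$.
Using Lemma~\ref{lem:piecegraph}, fix a proper $(\Delta+1)$-coloring of the piece graph and an orientation of it with outdegrees at most $\Delta$.

The \emph{signature} of $a\in A$ is the sequence of colors of the $\ell$ cells containing $a$.
Put the at most $(\Delta+1)^\ell$ signature classes into $\calS$.
A signature class meets at most one piece of $b$ on each level.
This settles every $b$ that has two pieces on the same level.

Every remaining $b$ has at most $\ell$ pieces, so it suffices to find a set that contains $a$ and misses one of them.
Let $p(b)$ and $t(b)$ be the pieces of $b$ on the smallest and second smallest level.
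Fix $i<j$, and consider only those $b$ for which these levels are $i$ and $j$.
Let $q(b)$ be the ancestor of $t(b)$ on level $i$.
Then $q(b)\neq p(b)$.
Let $\Lambda$ be the graph on the cells of level $i$ with the edges $p(b)q(b)$.

We claim that $E(\Lambda)$ can be partitioned into $2\ell\Delta+2$ sets, each forming a $(2\Delta+1)$-colorable graph.
This is enough.
Indeed, for each of these graphs, properly color all cells of level $i$, and put the union of each color class into $\calS$.
Given $a$ and $b$, take the graph containing the edge $p(b)q(b)$ and the color class whose union contains $a$.
This union misses $p(b)$ or $q(b)$, and $t(b)\subseteq q(b)$.
There are fewer than $\ell^2$ choices of $(i,j)$, so $\calS$ has the required size.

To prove the claim, choose for each edge $e$ of $\Lambda$ one element $b_e$ that gives rise to it.
Write $p_e,t_e,q_e$ for $p(b_e),t(b_e),q(b_e)$, and direct $e$ from $p_e$ to $q_e$.
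Let $E_0$ be the set of arcs $e$ for which the edge $p_et_e$ of the piece graph is oriented towards $t_e$.
Since $t_e$ determines $q_e$, the arcs of $E_0$ form a digraph with outdegrees at most $\Delta$.
So they form a $(2\Delta+1)$-colorable graph.

Let $E_1$ be the set of the other arcs.
An arc $e$ is determined by $p_e$ and $t_e$, so each cell equals $t_e$ for at most $\Delta$ arcs $e\in E_1$.
For distinct $e,f\in E_1$, say that $f$ \emph{disturbs} $e$ if $t_e$ contains a piece of $b_f$ other than $p_f$.
The element $b_f$ has fewer than $\ell$ such pieces.
Each of them has level at least $j$, and so lies in exactly one cell of level $j$.
Hence $f$ disturbs at most $\ell\Delta$ arcs.
We can therefore partition $E_1$ into $2\ell\Delta+1$ sets within which no arc disturbs another.

Let $E'$ be one of these sets, and choose $a_e\in t_e$ for each $e\in E'$.
Consider $e,f\in E'$.
We have $a_e\in p_f$ exactly when $q_e=p_f$, that is, when $\head(e)=\tail(f)$.
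If $a_e$ lies in another piece of $b_f$, then this piece is contained in $t_e$, and so $e=f$.
Conversely, $a_e\in t_e\subseteq N(b_e)$.
Altogether,
\[
a_e\in N(b_f)\quad\Longleftrightarrow\quad e=f\ \text{ or }\ \head(e)=\tail(f).
\]
So the oriented graph formed by $E'$ is shift-represented.
It is therefore $d$-colorable, and $d\leq\Delta$.
\end{proof}

\subsection{Reversing the incomparable pairs}
Let $P$ be as in Theorem~\ref{thm:technical}, and let $(A,B)$ be its order relation.
By Lemmas~\ref{lem:linear} and~\ref{lem:hierarchy}, there is a hierarchy of depth $\ell=h+2$ and width at most $w=d^{O_h(1)}$.

For non-empty $S\subseteq A$, the non-empty intersections of the cells with $S$ form a hierarchy for $(S,B)$.
In it, the number of pieces of $b$ is at most the number of old pieces of $b$ that meet $S$.
So Lemma~\ref{lem:separate} applies to $(S,B)$ with the same $d$, $\ell$, and $w$.

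Apply Lemma~\ref{lem:separate} to $(A,B)$, then to the restriction to each set obtained, and so on for $\ell$ rounds.
Let $\calS^*$ consist of $A$ and all the sets obtained.
Then $|\calS^*|\leq d^{O_h(1)}$.
Fix $x\in A$ and $y\in B$.
We can follow sets containing $x$ so that $y$ has at most $\ell$ pieces after the first round, and loses a piece in each later round for as long as it has two.
Hence there is $S\in\calS^*$ such that
\begin{equation}\label{eq:final}
x\in S,\ \text{ and $N(y)\cap S$ is empty or is the intersection of a cell with $S$.}
\end{equation}

Fix a linear order $\pi$ on $A$ in which every cell is an interval.
For each $S\in\calS^*$ define two linear orders on $A$.
Both begin with the elements of $A-S$.
One continues with $S$ ordered by $\pi$, and the other with $S$ ordered by the reverse of $\pi$.
For each such order $\tau$, let $J_\tau$ be the set of incomparable pairs $(x,y)$ for which $x$ comes after all of $N(y)$ in $\tau$.

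These sets cover all incomparable pairs.
Indeed, given $(x,y)$, take $S$ as in~\eqref{eq:final}.
Then $N(y)\cap S$ is a possibly empty interval of $S$ that avoids $x$, so it precedes $x$ in one of the two orders.

Each set $J_\tau$ is reversible.
Indeed, in an alternating cycle $(x_1,y_1),\dots,(x_m,y_m)$ from $J_\tau$ we would have $x_i\in N(y_{i+1})$.
So $x_i$ would precede $x_{i+1}$ in $\tau$ for all $i$ cyclically, which is impossible.

Therefore $\dim(P)\leq2|\calS^*|\leq d^{O_h(1)}$.
This proves Theorem~\ref{thm:technical}, and with it Theorem~\ref{thm:main}.

\section{Proofs of the consequences}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:GS}]
Assume (b), and let the three trees have at most $n$ vertices, where $n\geq2$.
Increase $k$ so that $S_k$ contains a member of $\calF$.
By Lemma~\ref{lem:trees}, for $d=n^2$ every poset in outcome (iv) or (v) contains a member of $\calF$.
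So the posets in (a) have dimension at most $n^{2c(k)}$.

Conversely, assume (a), and apply it with $k=4$.
Standard examples, incidence posets, their duals, and shift posets have height at most $2$ and contain no $L_4$, by Proposition~\ref{prop:needed}.
So each of them contains a member of $\calF$ once its dimension is large enough.
This gives the member contained in a standard example.
For the other three, take $D$ from Proposition~\ref{prop:girth} with $t$ large and with $g$ at least the size of every member of $\calF$.
A subposet of $I_D$, of its dual, or of $\Sh(D)$ with at most $g$ points involves at most $g$ arcs of $D$.
These arcs form a forest, which is a subgraph of an oriented tree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
We use the following observation.
Let $H$ be a graph, and let $T_v$ for $v\in V(H)$ be disjoint vertex sets of $G$ inducing subgraphs of radius at most $r$.
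Suppose that for each edge $e=uv$ there is a path $W_e$ of length at most $s$ from $T_u$ to $T_v$ that meets no other set $T_w$, and that these paths are disjoint outside $\bigcup_vT_v$.
Then $H$ is a depth-$(r+s)$ minor of $G$.
To see this, shorten $W_e$ to a minimal path from $T_u$ to $T_v$ and add its interior to $T_u$.

Suppose first that $P$ contains $I_H$, with points $a_v$ and $b_e$.
Let $T_v$ be the set of points $z$ with $a_v\leq z$ and $a_u\not\leq z$ for all $u\neq v$.
These sets are disjoint and have radius less than $h$.
For $e=uv$, let $W_e$ be a path from $a_u$ to $a_v$ in the union of covering chains from $a_u$ and $a_v$ to $b_e$.
Its points are at most $b_e$, so it meets no other set $T_w$.
A point of $W_e$ outside $T_u\cup T_v$ is above both $a_u$ and $a_v$, so it lies on no other path $W_f$.
Thus $H$ is a depth-$3h$ minor of $G$.
The same holds if $P$ contains the dual of $I_H$.

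Now suppose that $P$ contains $\Sh(D)$.
For a vertex $v$ of $D^\circ$, let
\[
T_v=\{z\in P\mid a_e\leq z\leq b_f\text{ for some arcs $e,f$ with }\head(e)=v=\tail(f)\}.
\]
This set has radius less than $2h$, since $a_e<b_f$ for all such $e$ and $f$.
If $z\in T_u\cap T_v$ with $u\neq v$, witnessed by $(e,f)$ and $(e',f')$, then $a_e\leq b_{f'}$ and $a_{e'}\leq b_f$.
So $e=f'$ and $e'=f$ are opposite arcs, which is impossible.
For an arc $e$ of $D^\circ$, let $W_e$ be a covering chain from $a_e\in T_{\head(e)}$ to $b_e\in T_{\tail(e)}$.
If $W_e$ meets $T_w$, then $a_{e'}\leq b_e$ for some $e'$ entering $w$, so $w$ is an end of $e$.
If $W_e$ meets $W_f$ with $e\neq f$, then $a_e\leq b_f$ and $a_f\leq b_e$, which again gives opposite arcs.
Thus $D^\circ$ is a depth-$3h$ minor of $G$.

Every depth-$3h$ minor of $G$ is $\Delta$-degenerate for $\Delta=\lfloor2\nabla_{3h}(G)\rfloor$.
So $H$ has minimum degree at most $\Delta$, and $\chi(D)\leq\Delta+3$.
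Now apply Theorem~\ref{thm:main} with $d=\Delta+4$.
\end{proof}

To recover the theorems of~\cite{JMW,JMOW}, let $\calC$ be a nowhere dense class and fix the height $h$.
We use two standard facts~\cite{NO}.
First, $\nabla_{3h}(G)=O(n^\varepsilon)$ for $n$-vertex graphs $G\in\calC$ and every $\varepsilon>0$, and it is bounded if $\calC$ has bounded expansion.
Second, $\calC$ is uniformly quasi-wide.
That is, there is $s$ such that for every $m$, every sufficiently large vertex set of a graph $G\in\calC$ has $m$ vertices at pairwise distance greater than $2h$ in $G-Z$, for some set $Z$ with $|Z|\leq s$.

Apply the second fact with $m=2^{s+1}+1$ to the points $a_i$ of a long semi-ladder in the order relation.
Among the resulting points there are $a_i,a_j,a_l$ with $i<j<l$ that lie below the same points of $Z$.
Covering chains from $a_j$ and from $a_l$ to $b_i$ cannot both avoid $Z$.
So $a_i\leq z\leq b_i$ for some $z\in Z$, a contradiction.
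Hence the index is bounded in terms of $\calC$ and $h$.
This excludes $S_k$ and $L_k$ for some $k=k(\calC,h)>h$, and Corollary~\ref{cor:sparse} gives both bounds.

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
In the $1$-subdivision of $H$, the set $V(H)$ has at least $|E(H)|$ traces.
So the condition is necessary.
Conversely, a represented graph of minimum degree at least $2$ gives an induced $1$-subdivision.
So the condition makes all members of $\calC$ $d$-sparse for a fixed $d$, and Lemma~\ref{lem:linear} applies.
\end{proof}

\section{Concluding remarks}
The long chain is the only outcome of Theorem~\ref{thm:main} that we have not shown to be necessary.
Our proof needs it, since the depth of the hierarchy has to be bounded.

\begin{problem}
Does Theorem~\ref{thm:main} remain true, possibly with a worse bound, if outcome \textup{(i)} is removed?
\end{problem}

In Theorem~\ref{thm:GS} ladders are excluded from the start.
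Without this assumption the splits of interval orders from Proposition~\ref{prop:needed} must be taken into account, and we do not know what else is needed.

\begin{problem}
For which finite sets $\calF$ do the posets of height $2$ containing no member of $\calF$ have bounded dimension?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHMST} H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter. Planarity and dimension I. arXiv:2510.18603.

\bibitem{BRT} K.~P. Bogart, I.~Rabinovitch, and W.~T. Trotter. A bound on the dimension of interval orders. \emph{J. Combin. Theory Ser. A}, 21:319--328, 1976.

\bibitem{BBCD} R.~Bourneuf, M.~Buci\'c, L.~Cook, and J.~Davies. On polynomial degree-boundedness. arXiv:2311.03341.

\bibitem{Bu} S.~A. Burr. Subtrees of directed graphs and hypergraphs. \emph{Congr. Numer.}, 28:227--239, 1980.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4:387--421, 1989.

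\bibitem{DGP} J.~Dreier, J.~Gajarsk\'y, and M.~Pilipczuk. Efficient reversal of transductions of sparse graph classes. arXiv:2601.14906.

\bibitem{DMMPT} J.~Dreier, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, and S.~Toru\'nczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941.

\bibitem{DM} B.~Dushnik and E.~W. Miller. Partially ordered sets. \emph{Amer. J. Math.}, 63:600--610, 1941.

\bibitem{Dv} Z.~Dvo\v{r}\'ak. Induced subdivisions and bounded expansion. arXiv:1706.05766.

\bibitem{Er} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{FPST} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. Progressive algorithms for domination and independence. arXiv:1811.06799.

\bibitem{FT} S.~Felsner and W.~T. Trotter. Dimension, graph and hypergraph coloring. \emph{Order}, 17:167--177, 2000.

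\bibitem{GH} A.~Gir\~ao and Z.~Hunter. Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree. arXiv:2310.18452.

\bibitem{Gu} S.~Guillemot. Parameterized covering in semi-ladder-free hypergraphs. Preprint, 2023.

\bibitem{Gy} A.~Gy\'arf\'as. On Ramsey covering-numbers. In \emph{Infinite and Finite Sets}, pages 801--816. North-Holland, 1975.

\bibitem{Ha} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A}, 69:217--232, 1995.

\bibitem{HMT} J.~Hodor, P.~Micek, and W.~T. Trotter. On dimension of posets excluding a standard example. arXiv:2610.24774.

\bibitem{JMOW} G.~Joret, P.~Micek, P.~Ossona de Mendez, and V.~Wiechert. Nowhere dense graph classes and dimension. \emph{Combinatorica}, 39:1055--1079, 2019.

\bibitem{JMPW} G.~Joret, P.~Micek, M.~Pilipczuk, and B.~Walczak. Cliquewidth and dimension. arXiv:2308.11950.

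\bibitem{JMW} G.~Joret, P.~Micek, and V.~Wiechert. Sparsity and dimension. \emph{Combinatorica}, 38:1129--1148, 2018. arXiv:1507.01120.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Induced subdivisions in $K_{s,s}$-free graphs of large average degree. \emph{Combinatorica}, 24:287--304, 2004.

\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem{RSS} F.~Reidl, F.~S\'anchez Villaamil, and K.~Stavropoulos. Characterising bounded expansion by neighbourhood complexity. arXiv:1603.09532.

\bibitem{ST} N.~Streib and W.~T. Trotter. Dimension and height for posets with planar cover graphs. \emph{European J. Combin.}, 35:474--489, 2014.

\bibitem{Su} D.~P. Sumner. Subtrees of a graph and the chromatic number. In \emph{The Theory and Applications of Graphs}, pages 557--576. Wiley, 1981.

\bibitem{Tr} W.~T. Trotter. \emph{Combinatorics and Partially Ordered Sets: Dimension Theory}. Johns Hopkins University Press, 1992.

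\bibitem{W} B.~Walczak. Minors and dimension. \emph{J. Combin. Theory Ser. B}, 122:668--689, 2017.

\bibitem{Wit} M.~Witkowski. Poset dimension characterizes bounded expansion. arXiv:2612.49318.

\end{thebibliography}
\end{document}
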